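\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\A}{\mathfrak A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Remark}{\medbreak\noindent{\it Remark\/}: }

\begin{document}

\title[Verlinde algebras for Macdonald polynomials]{Verlinde algebras for Macdonald polynomials\\ via elliptic difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple, simply connected group and every level, we construct a two-parameter family of semisimple Frobenius algebras whose pairing is Macdonald's norm formula for the affine root system. We prove that the Verlinde algebra of Higgs bundles and the Verlinde algebra of refined Chern--Simons theory are two limits of this family.
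\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex group of rank $r$, with root system $\Phi$, Weyl group $W$ and weight lattice $X$. Normalise the scalar product on $V=\R\Phi$ so that long roots have square length $2$. Then $\alpha^\vee=n_\alpha\alpha$ with $n_\alpha\in\{1,2,3\}$. We write $\vartheta$ for the highest root, $\rho$ and $\rho^\vee$ for the half sums of the positive roots and coroots, $h$ and $h^\vee$ for the Coxeter and dual Coxeter numbers, and $\lambda^*=-w_0\lambda$.

The real affine coroots are the linear functions
$$a(y,\kappa)=(y,\alpha^\vee)+j\,n_\alpha\kappa\qquad(\alpha\in\Phi,\ j\in\Z)$$
on $\hat V=V\times\R$. The simple ones are $a_i=(y,\alpha_i^\vee)$ and $a_0=\kappa-(y,\vartheta)$, and we put $\alpha_0=-\vartheta$. Their reflections $s_i$ generate the affine Weyl group $W^\aff$. The height of $a$ is $|a|=a(\rho,h^\vee)$.

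Fix a level $k\geq1$, and let $\Lambda_k$ be the set of dominant weights with $(\lambda,\vartheta)\leq k$. For $\lambda\in\Lambda_k$ and $0<q,t<1$ define
\begin{equation}\label{N}
N_\lambda(q,t)=\prod_{a>0}\frac{(t x_a;q)_\infty}{(1-x_a)\,(qx_a/t;q)_\infty},\qquad x_a=q^{a(\lambda,k)}\,t^{|a|},
\end{equation}
where $(x;q)_\infty=\prod_{j\geq0}(1-q^jx)$. If only finite coroots are taken, this is, up to a constant, the square norm of the normalised Macdonald polynomial
\begin{equation}\label{Mac}
t^{-(\lambda,\rho^\vee)}\,P_\lambda(z;q,t)/P_\lambda(t^{\rho^\vee};q,t),
\end{equation}
see \cite[Ch.~5]{M2}. At $q=0$ only the coroots vanishing on $(\lambda,k)$ contribute, and \cite{M1} gives
$$N_\lambda(0,t)=P(W_\lambda^\aff),$$
the Poincar\'e polynomial of the stabiliser of $(\lambda,k)$ in $W^\aff$.

For $z$ in the maximal torus of $G$ and $\lambda\in X$, we also need the Hall--Littlewood polynomial
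$$H_\lambda(z)=\sum_{w\in W}c(wz)\,(wz)^\lambda,\qquad c(z)=\prod_{\alpha>0}\frac{1-tz^{-\alpha}}{1-z^{-\alpha}},$$
and the Bethe equations
\begin{equation}\label{Bethe}
z^{k\gamma}=\prod_{\alpha>0}\sigma(z^\alpha)^{(\alpha,\gamma)}\quad(\gamma\in\Z\Phi^\vee),\qquad \sigma(x)=\frac{1-tx}{t-x}.
\end{equation}
At $t=0$ their regular solutions are nondegenerate and form $|\Lambda_k|$ orbits of $W$. For small $t$ let $F_t$ be the set of solutions into which these deform.

\begin{theorem}\label{main}
For $0<q,t<1$, the elliptic difference operators $D_\mu$ of Section~\ref{S3}, taken with nome $p=q^kt^{h^\vee}$, restrict to $\Lambda_k$ and span a commutative semisimple Frobenius algebra $\mathcal V_k(q,t)$. It has a basis $(J_\lambda)_{\lambda\in\Lambda_k}$ with $J_0=1$, with real analytic structure constants, and with
\begin{equation}\label{pair}
\langle J_\lambda,J_\mu\rangle=\delta_{\lambda\mu^*}\,N_\lambda(q,t).
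\end{equation}
The structure constants have the following limits.
\begin{itemize}
\item[(a)] As $q\to0$ with $t$ fixed and small, they tend to those of the basis $H_\lambda/H_0$ of the algebra of functions on $F_t/W$.
\item[(b)] Let $t=q^g$ with $g>0$ fixed, and $\mathsf q=\exp(2\pi i/(k+gh^\vee))$. As $q\to1$, they tend to those of the basis $P_\lambda/P_\lambda(\mathsf q^{g\rho})$ of the algebra of functions on $\{\mathsf q^{\nu+g\rho}\mid\nu\in\Lambda_k\}$. Here $P_\lambda$ is the Macdonald polynomial with parameters $\mathsf q_\alpha=\mathsf q^{1/n_\alpha}$ and $\mathsf t_\alpha=\mathsf q_\alpha^{\,g}$.
\item[(c)] As $k\to\infty$, they tend to those of the polynomials \eqref{Mac}.
\end{itemize}
\end{theorem}

The theorem answers a question from the quantization of Higgs bundles. The Verlinde formula for Higgs bundles \cite{GP,AGP,HL}, which rests on the index formula of \cite{TW}, defines a two-dimensional TQFT. Its Frobenius algebra, the complex Verlinde algebra of \cite{AGP}, consists of the functions on $F_t/W$. It has the basis
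$$\Theta_\lambda=H_\lambda\Big/\prod_{\alpha\in\Phi}(1-tz^\alpha)\qquad(\lambda\in\Lambda_k),$$
in which the pairing is $\delta_{\lambda\mu^*}(1-t)^rP(W^\aff_\lambda)$. The identity of Andersen, Jantzen and Pei \cite{AJP} was found in order to compute this pairing. Since Poincar\'e polynomials normalise Hall--Littlewood polynomials, they asked what happens for the normalisation factors of other orthogonal polynomials attached to root systems.

Formula \eqref{pair} is the answer for Macdonald polynomials. By (a), at $q=0$ the map $J_\lambda\mapsto\Theta_\lambda/\Theta_0$ is an isomorphism onto the complex Verlinde algebra. The map $J_\lambda\mapsto\Theta_\lambda$ matches the two pairings up to the factor $(1-t)^r$.

The algebra in (b) is the other well-known deformation of the Verlinde algebra. It goes back to Cherednik \cite{C1}, was studied for all $g>0$ in \cite{DE}, and for simply laced $G$ underlies refined Chern--Simons theory \cite{AS}. For $g=1$ it is the ordinary fusion algebra. The two deformations thus belong to a single family of TQFTs. For a surface of genus $\mathsf g$ with labels $\lambda_1,\dots,\lambda_m$, this family has the Verlinde formula
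$$\sum_f\theta_f^{\,1-\mathsf g}\,f(J_{\lambda_1})\cdots f(J_{\lambda_m}),\qquad \theta_f^{-1}=\sum_{\lambda\in\Lambda_k}\frac{|f(J_\lambda)|^2}{N_\lambda(q,t)},$$
where $f$ runs over the characters of $\mathcal V_k(q,t)$.

The closest earlier work is that of van Diejen and G\"orbe \cite{DG1,DG2}. They restricted Ruijsenaars' operators \cite{Ru} to bounded partitions and obtained an elliptic fusion ring of type $A$, together with its trigonometric limit. That construction uses explicit formulas for the operators of all fundamental weights, which are minuscule only in type $A$. The Hall--Littlewood fusion rings in (a) were studied in \cite{Ko,DEZ}. To our knowledge, (a) is new even in type $A$, and the algebra $\mathcal V_k(q,t)$ is new in the other types.

Our operators are built by the $R$-matrix method of Cherednik \cite{C2} and Komori and Hikami \cite{KH}; see also \cite{Ra}. For non-simply laced $G$ we need different periods for long and short roots but a common step, so we include the construction. We do not have a geometric interpretation of $\mathcal V_k(q,t)$ for $q\neq0$, nor Bethe equations for its characters.

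\medskip
Section~\ref{S2} collects identities between theta functions. They are used in Section~\ref{S3} to construct commuting operators $D_\mu$ and to find their adjoints. In Section~\ref{S4} we show that for $p=q^kt^{h^\vee}$ these operators cannot leave $\Lambda_k$. This gives the Frobenius algebra and \eqref{pair}.

The main difficulty is (a). There is no usable formula for $D_\mu$ in general, and for small $k$ a single operator reaches all walls of the alcove at once. We therefore let both the weight and the level be real. Section~\ref{S5} extends the straightening rules of Hall--Littlewood polynomials to this setting. In Section~\ref{S6} we compare them with the limit of $D_\mu$. The two agree far from the walls, and we show that the agreement persists across each hyperplane on which either side jumps. Section~\ref{S7} completes the proof.

\section{Theta functions}\label{S2}

In this section and the next, $0<q<1$, $g>0$ and $\kappa>gh^\vee$ are independent parameters. We put $t=q^g$, $p=q^\kappa$ and $\omega=2\pi i/\log q$. For $n\in\{1,2,3\}$ set
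\begin{equation}\label{br}
[u]=q^{u^2/2n\kappa}\;q^{-u/2}\prod_{j\geq0}(1-p^{jn}q^{u})(1-p^{(j+1)n}q^{-u}).
\end{equation}
A bracket attached to a root $\beta$ is always formed with $n=n_\beta$. The function $[u]$ is odd, has simple zeros on $n\kappa\Z+\omega\Z$, and is positive for $0<u<n\kappa$. It satisfies
\begin{equation}\label{per}
[u+n\kappa]=-[u],\qquad [u+\omega]=-q^{(2u\omega+\omega^2)/2n\kappa}\,[u].
\end{equation}
It is a multiple of an odd Jacobi theta function, so it obeys Weierstrass' identity
\begin{equation}\label{Wei}
[u+g][u-g][\zeta]^2-[g]^2[u+\zeta][u-\zeta]=[u]^2[\zeta+g][\zeta-g].
\end{equation}

A second affine root system will govern the shifts of our operators. It consists of the functions $b(y)=(y,\beta^\vee)+j$ on $V$, with $\beta\in\Phi$ and $j\in\Z$, which we call \emph{shift roots}. Their alcoves will be called \emph{small alcoves}. Positive and simple shift roots are defined by the small alcove $C$ on which $0<\beta^\vee<1$ for all $\beta>0$. The extended affine Weyl group of this system is $W^e=W\ltimes X$. It acts on functions by $(wf)(y)=f(w^{-1}y)$, and $\bar w$ denotes the linear part of $w$.

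For a shift root $b=\beta^\vee+j$ and $\xi\in V_\C$ put $\zeta=(\xi,\beta^\vee)$ and
$$R_b(\xi)=A(b)+B(b,\zeta)\,s_b,\qquad A(b)=\frac{[b+g]}{[b]},\qquad B(b,\zeta)=\frac{[g]\,[b-\zeta]}{[b]\,[\zeta]}.$$
Then $wR_b(\xi)w^{-1}=R_{wb}(\bar w\xi)$, and \eqref{Wei} gives
\begin{equation}\label{unit}
R_b(\xi)\,R_{-b}(\xi)=[\zeta+g][\zeta-g]/[\zeta]^2.
\end{equation}

\begin{claim}\label{YB}
Suppose that two simple shift roots generate a finite root system, and let $b_1,\dots,b_m$ be its positive roots in angular order. Then
$$R_{b_1}(\xi)\cdots R_{b_m}(\xi)=R_{b_m}(\xi)\cdots R_{b_1}(\xi).$$
\end{claim}

\begin{proof}
Write the difference of the two sides as $d(\xi)=\sum_w d_w(y,\xi)\,w$. By \eqref{per}, adding $\kappa\gamma$ to $\xi$ changes nothing if $\gamma$ is a coweight. Adding $\omega\gamma$ with $\gamma\in X$ conjugates every $R_b$ by the function $e^{2\pi i(\gamma,y)/\kappa}$. The poles of $d$ in $\xi$ are simple. Each polar hyperplane is a translate, by such periods, of one on which $\xi$ is fixed by the linear part of some $s=s_{b_j}$.

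On that hyperplane the residue of $R_{b_j}$ is a scalar multiple of $s$. Reversing the order of the roots if necessary, assume $l=2j-m\geq1$. We have $sb_i=-b_{2j-i}$ for $i>j$, and $sb_i=b_{l-i}$ for $i<l$. Move $s$ through the factors with $i>j$ and cancel with \eqref{unit}. The residues of the two sides become the same scalar multiple of
$$R_{b_1}\cdots R_{b_{l-1}}\,s\qquad\text{and}\qquad s\,R_{b_{l-1}}\cdots R_{b_1}$$
respectively, and these operators are equal. So $d$ is holomorphic in $\xi$.

For generic real $y$ the multipliers of $d_w$ have absolute value $1$, so $d_w$ is constant in $\xi$. For $w\neq1$ some multiplier is nontrivial, so $d_w=0$. Finally, the anti-involution that fixes functions and sends $w$ to $\det(\bar w)w^{-1}$ maps $R_b(\xi)$ to $R_b(-\xi)$. Hence $d_1$ is odd in $\xi$, and it vanishes too.
\end{proof}

By Claim~\ref{YB} there are unique operators $K_w(\xi)$, $w\in W^e$, with the following properties. We have $K_w=w$ if $w$ has length zero,
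\begin{equation}\label{Ks}
K_{s_b}(\xi)=R_b(\xi)s_b=A(b)\,s_b+B(b,\zeta)\qquad\text{for simple }b,
\end{equation}
and, whenever the lengths of $w$ and $w'$ add,
\begin{equation}\label{coc}
K_{ww'}(\xi)=K_w(\xi)\,K_{w'}(\bar w^{-1}\xi).
\end{equation}
Only elements $w'\leq w$ in the Bruhat order occur in $K_w$. The coefficient of $w$ is $\prod A(b)$, taken over the positive $b$ that are negative on $wC$.

The Gaussian factor in \eqref{br} only affects these operators by a conjugation.

\begin{claim}\label{gauge}
Let $K'_w$ be formed with $e^{-cu^2/n}[u]$ in place of $[u]$, and put
$$\Gamma_\xi(y)=\exp\bigl(-cgh\,|y-\rho/h|^2-2c\,(\xi,y)\bigr).$$
Then $K_w(\xi)=e^{cL}\,\Gamma_\xi\,K'_w(\xi)\,\Gamma_{\bar w^{-1}\xi}^{-1}$. Here $L$ is a linear combination of $g^2$ and the coordinates of $\xi$, with coefficients depending only on $w$.
\end{claim}

\begin{proof}
All simple shift roots take the value $1/h$ at $\rho/h$. So this point is fixed by the elements of length zero, which settles their case. For simple $b$ it follows that
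$$h\,|s_by-\rho/h|^2-h\,|y-\rho/h|^2=2b(y)/n.$$
We have $A=e^{c(g^2+2gb)/n}A'$ and $B=e^{c(g^2-2b\zeta)/n}B'$. Substituting in \eqref{Ks} gives the claim for $s_b$ with $L=(g^2-2b(0)\zeta)/n$. Now use \eqref{coc}.
\end{proof}

\section{Elliptic difference operators}\label{S3}

For $\nu\in X$ let $\tau_\nu\in W^e$ act by $(\tau_\nu f)(y)=f(y+\nu)$. For dominant $\nu$ put
\begin{equation}\label{Delta}
\Delta(y,\nu)=\prod_{\alpha>0}\ \prod_{j=0}^{(\nu,\alpha^\vee)-1}\frac{A(\alpha^\vee+j)}{A(-\alpha^\vee-j-1)}(y).
\end{equation}
Extend this to all $\nu$, one root at a time, by the rule $\Delta(y,\nu+\nu')=\Delta(y,\nu)\Delta(y+\nu,\nu')$. We shall often use the estimate
\begin{equation}\label{ht}
0<(\rho,\beta^\vee)\leq n_\beta(h^\vee-1)\qquad(\beta>0).
\end{equation}
It shows in particular that all $K_w(\pm g\rho)$ are defined.

\begin{proposition}\label{ops}
Let $\mu$ be dominant.
\begin{itemize}
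\item[(a)] The operator $K_{\tau_\mu}(g\rho)$ preserves $W$-invariant functions. It acts on them as a difference operator
$$D_\mu=\sum_\nu U^\mu_\nu(y)\,\tau_\nu,\qquad U^\mu_\mu=\prod_{\alpha>0}\ \prod_{j=0}^{(\mu,\alpha^\vee)-1}A(\alpha^\vee+j),$$
where $\nu$ runs over the weights of the simple module of highest weight $\mu$. We have $D_\mu D_{\mu'}=D_{\mu+\mu'}$, and $D_\mu$ commutes with $W^\aff$ acting at level $\kappa$.
\item[(b)] We have $U^\mu_\nu(y)=\Delta(y,\nu)\,U^{\mu^*}_{-\nu}(y+\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a simple root $\alpha$ we have $R_{\alpha^\vee}(g\rho)=(1+s_\alpha)A(\alpha^\vee)$. Any $s_\alpha$ can begin a reduced word for $w_0$, so $\Sigma=K_{w_0}(g\rho)$ satisfies $w\Sigma=\Sigma$ for all $w\in W$. Its coefficient of $w_0$ then shows that
$$\Sigma=\sum_{w\in W}w\circ\bar c,\qquad \bar c=\prod_{\alpha>0}A(-\alpha^\vee).$$
In particular its image consists of all invariant functions.

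The element $\tau_\mu$ is the shortest one in $\tau_\mu W$. So the lengths add on both sides of $\tau_{\mu^*}w_0=w_0\tau_{-\mu}$, and \eqref{coc} gives
\begin{equation}\label{int}
K_{\tau_{\mu^*}}(g\rho)\,\Sigma=\Sigma\,K_{\tau_{-\mu}}(-g\rho).
\end{equation}
Thus $K_{\tau_\mu}(g\rho)$ preserves invariants for every dominant $\mu$, and $D_\mu$ commutes with $W$. By \eqref{per}, its coefficients are periodic under $\kappa$ times the coweight lattice. The support and the leading coefficient follow from the triangularity of $K_w$. The product rule follows from \eqref{coc}. This proves (a).

For (b), work with finitely supported functions on a generic orbit of $W^e$. Choose a weight function $m$ on the orbit with
$$m(w^{-1}y)/m(y)=\prod A(b)(y)/A(-b)(y),$$
the product being over the positive $b$ that are negative on $wC$. The operators \eqref{Ks} are symmetric for the bilinear form $\sum m\,ff'$. Hence the adjoint of $K_w(\xi)$ is $K_{w^{-1}}(-\bar w^{-1}\xi)$.

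The function $\delta=m/\bar c$ is $W$-invariant, and $\delta(y+\nu)/\delta(y)=\Delta(y,\nu)$. For invariant $f$ and arbitrary $F$ we have
$$|W|\sum m\,Ff=\sum\delta\,(\Sigma F)\,f.$$
Together with \eqref{int}, this shows that $D_{\mu^*}$ is the adjoint of $D_\mu$ for the form $\sum\delta\,ff'$ on invariant functions. That is (b).
\end{proof}

The poles of the coefficients cancel in pairs, as in the residue construction of \cite{GKV}.

\begin{lemma}\label{res}
Let $a$ be a real affine coroot with gradient $\beta^\vee$, and let $m\in\Z$. Suppose that $\phi\colon X\to\C$ satisfies $\phi(\nu)=\phi(s_\beta\nu-m\beta)$. Then $\sum_\nu U^\mu_\nu\,\phi(\nu)$, as a function of $(y,\kappa)$, has no pole along $a=m$.
\end{lemma}

\begin{proof}
After translating $y$ by $\kappa$ times a coweight, we may assume $a=\beta^\vee$. Let $(y_0,\kappa)$ be a generic point of the hyperplane. By the hypothesis, there is a $W$-invariant function $f$ near the orbit $W^ey_0$ that is constant and equal to $\phi(\nu)$ near $y_0+\nu$.

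At a point of this orbit, the operator \eqref{Ks} can only be singular if $b$ vanishes there. It equals $A(s_b-1)+(A+B)$, and $A+B$ is regular at $b=0$. So it preserves functions holomorphic near the orbit. Hence $D_\mu f$ is holomorphic at $y_0$.
\end{proof}

Up to constant factors, the brackets have two trigonometric limits. They tend to $q^{-u/2}-q^{u/2}$ as $\kappa\to\infty$. They tend to $\sin(\pi u/n\kappa)$ as $q\to1$ with $g$ and $\kappa$ fixed.

\begin{lemma}\label{trig}
In each limit $D_\mu$ becomes the Macdonald operator attached to some $f_\mu\in\C[X]^W$, equal to the orbit sum of $\mu$ plus lower orbit sums. In the first limit, $f_\mu$ depends only on $t$. If then $y$ tends to infinity away from the walls of the dominant chamber, $t^{(\nu,\rho^\vee)}U^\mu_\nu$ tends to the coefficient of $e^\nu$ in $f_\mu$.
\end{lemma}

\begin{proof}
In both limits $A+B$ is independent of $y$. So \eqref{Ks} differs by a scalar from a Demazure--Lusztig operator, and $K_{\tau_\mu}(g\rho)$ lies in the extended affine Hecke algebra of Cherednik's polynomial representation. An element of this algebra that preserves invariants acts on them as an element of the spherical subalgebra. By the Satake isomorphism, it therefore acts as a Macdonald operator. The asymptotics of these operators are standard, see \cite[Ch.~4]{M2}. The leading term of $f_\mu$ comes from Proposition~\ref{ops}(a).
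\end{proof}

\section{Restriction to the alcove}\label{S4}

Now let $\kappa=k+gh^\vee$, so that $p=q^kt^{h^\vee}$. For $\lambda,\lambda'\in X$ put
$$D_\mu(\lambda,\lambda')=U^\mu_{\lambda'-\lambda}(\lambda+g\rho).$$
If $g$ is irrational, then \eqref{ht} shows that no denominator vanishes.

\begin{lemma}\label{trunc}
Let $\lambda\in\Lambda_k$. Then $D_\mu(\lambda,\lambda')=0$ for $\lambda'\notin\Lambda_k$. For $\lambda'\in\Lambda_k$ the entry extends to a real analytic function of $(q,t)\in(0,1)^2$, and it converges in both trigonometric limits.
\end{lemma}

\begin{proof}
The closed level $k$ alcove $\overline{\A}_k$ is a union of closed small alcoves. Put $y=\lambda+g\rho$, and attach to each $w\in W^e$ the point $w^{-1}y$ and the small alcove $\lambda-wC$.

Let $f$ be $W$-invariant. Since $D_\mu f$ is invariant, we may compute $(D_\mu f)(y)$ at $w^{-1}y$ for any $w\in W$. Choose $w$ with $\lambda-wC\subset\overline{\A}_k$. Expanding by \eqref{Ks} gives a sum over walks of small alcoves that start at $\lambda-wC$. At each step the walk either crosses a prescribed wall, with weight $A$, or stays, with weight $B$. A walk ending at $w'$ contributes to the entry with $\lambda'=\lambda-w'(0)$, a vertex of the final alcove.

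Suppose the wall is $\beta^\vee=M$ and the current alcove lies on the side $\beta^\vee<M$. Then the argument of $A$ and $B$ is $b=M+g(\rho,\beta^\vee)$. If the wall lies on the boundary of $\overline{\A}_k$, then $(\beta,M)$ is $(-\alpha_i,0)$ or $(\vartheta,k)$. So $b+g$ is $0$ or $\kappa$, and $A=0$. Thus only walks inside $\overline{\A}_k$ contribute.

For such walks and $\beta>0$ we have $0\leq M\leq n_\beta k$, so $0<b<n_\beta\kappa$ by \eqref{ht}. The case $\beta<0$ is symmetric. Hence no denominator vanishes for any $g>0$, also in the two limits.
\end{proof}

So the $D_\mu$ define commuting real $\Lambda_k\times\Lambda_k$ matrices. Let $\mathcal V_k(q,t)$ be their complex span, which is an algebra. Give it the form $\langle M,M'\rangle=N_0\cdot(MM')(0,0)$. We also introduce the function
\begin{equation}\label{chi}
\chi(y,\kappa)=t^{(y,\rho^\vee)-h|y|^2/2\kappa}.
\end{equation}

\begin{proposition}\label{Frob}
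For each $\lambda\in\Lambda_k$ there is a unique $\psi_\lambda\in\mathcal V_k(q,t)$ with $\psi_\lambda(0,\lambda')=\delta_{\lambda\lambda'}$. The elements
$$J_\lambda=\frac{\chi(g\rho,\kappa)}{\chi(\lambda+g\rho,\kappa)}\,\psi_\lambda$$
form a basis satisfying \eqref{pair}. The algebra is semisimple.
\end{proposition}

\begin{proof}
For $\mu\in\Lambda_k$ we have $D_\mu(0,\lambda)=0$ unless $\lambda\leq\mu$. Also $D_\mu(0,\mu)>0$, by Proposition~\ref{ops}(a) and \eqref{ht}. So $M\mapsto M(0,\cdot)$ maps the algebra onto $\C^{\Lambda_k}$. By commutativity it is injective. This gives the basis $\psi_\lambda$, with $\psi_0=1$ and
\begin{equation}\label{mult}
\psi_\lambda\,M=\sum_{\lambda'}M(\lambda,\lambda')\,\psi_{\lambda'}.
\end{equation}

The numbers $\Delta_\lambda=\Delta(g\rho,\lambda)$ are finite and positive for $\lambda\in\Lambda_k$, again by \eqref{ht}. Proposition~\ref{ops}(b) and the symmetry $-w_0$ give
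$$\Delta_\lambda\,D_\mu(\lambda,\lambda')=\Delta_{\lambda'}\,D_{\mu^*}(\lambda',\lambda)=\Delta_{\lambda'}\,D_\mu(\lambda'^*,\lambda^*).$$
The first equality says that the algebra is closed under adjoints for a positive definite form, so it is semisimple. The second gives
$$\langle\psi_\lambda,\psi_\mu\rangle=N_0\,\psi_\mu(\lambda,0)=\delta_{\lambda\mu^*}\,N_0/\Delta_\lambda.$$

It remains to compute $\Delta_\lambda$. With $u=g(\rho,\alpha^\vee)$ and $l=(\lambda,\alpha^\vee)$, the factor of $\alpha$ in \eqref{Delta} is
$$\frac{[u+l]}{[u]}\prod_{j=0}^{l-1}\frac{[u+g+j]}{[u-g+j+1]}.$$
Insert \eqref{br}. The infinite products give the factors of $N_0/N_\lambda$ that belong to the positive coroots with gradient $\pm\alpha^\vee$. The powers of $q$ give $t^{\,l(2u+l)/n_\alpha\kappa-l}$. Since $\sum_{\alpha>0}(y,\alpha^\vee)^2/n_\alpha=h|y|^2$, we obtain
$$\Delta_\lambda=\frac{\chi(g\rho,\kappa)^2}{\chi(\lambda+g\rho,\kappa)^2}\cdot\frac{N_0}{N_\lambda}.$$
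This proves \eqref{pair}.
\end{proof}

\Remark By \eqref{mult}, the structure constants are the matrix entries of the $\psi_\lambda$, which are obtained from the $D_\mu$ by inverting a triangular matrix. So they are real analytic. They converge in any limit in which the $D_\mu$ converge and the $D_\mu(0,\mu)$ stay away from zero. Moreover, if $\phi$ is a common eigenvector of the $D_\mu$, then $\phi(0)\neq0$ and $\psi_\lambda$ acts on it by $\phi(\lambda)/\phi(0)$.

\section{Straightening at real level}\label{S5}

Fix $0<t<1$ and a positive infinitesimal $\epsilon$. A \emph{regular point} is an expression $Y=Y_0+\epsilon Z$, where $Y_0,Z\in\hat V$ and $Y_0$ has positive level, such that $a(Y)\notin\Z$ for all real affine coroots $a$. Inequalities, integer parts $\lfloor\cdot\rfloor$ and fractional parts $\{\cdot\}$ are taken in the ordered field $\R(\epsilon)$. We set $t^\epsilon=1$ and $\chi(Y)=\chi(Y_0)$.

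Let $\A$ be the set of regular points on which all $a_i$ are positive. The group $W^\aff$ acts freely on regular points, and the orbit of $Y$ has a unique element $Y_+$ in $\A$. The lattice $X$ acts by translation of $y$. From \eqref{chi} and $(\vartheta,\rho^\vee)=h-1$ one finds
\begin{equation}\label{chis}
\chi(Y)=t^{a_i(Y)}\,\chi(s_iY)\qquad(0\leq i\leq r).
\end{equation}

Let $\E$ be the $\C[X]$-module with $\C$-basis $e^Y$, for $Y$ regular. With $a=a_i(Y)$, define
$$T_i\,e^Y=t^{1-\{a\}}e^{s_iY}+(t-1)\,\frac{1-e^{-\lfloor a\rfloor\alpha_i}}{1-e^{\alpha_i}}\,e^Y,\qquad \N=\sum_{i=0}^r\,(T_i-t)\E.$$
These are a variant of the operators of \cite{SSV}.

\begin{lemma}\label{str}
\begin{itemize}
\item[(a)] The space $(T_i-t)\E$ is the $\C[X]^{s_i}$-module generated by the elements $e^{s_iY}-t^{a_i(Y)}e^Y$ with $0<a_i(Y)<1$. In particular $\C[X]^W$ acts on $\E/\N$.
\item[(b)] The $e^Y$ with $Y\in\A$ form a basis of $\E/\N$.
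\item[(c)] Expand $e^Y$ in this basis. The coefficient of $e^{w(Y+\nu)}$ is $\chi(wY)/\chi(Y)$ times a function of $Y$ that is constant on each chamber of a locally finite arrangement of hyperplanes $a=m$, $m\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The definition gives the Bernstein relation
$$T_i\,e^\nu-e^{s_i\nu}\,T_i=(t-1)\,\frac{e^\nu-e^{s_i\nu}}{1-e^{\alpha_i}}\qquad(\nu\in X).$$
So $T_i$ commutes with $\C[X]^{s_i}$. The $e^Y$ with $|a_i(Y)|<1$ generate $\E$ over this ring. For $0<a=a_i(Y)<1$ we have
$$T_ie^Y=t^{1-a}e^{s_iY},\qquad T_ie^{s_iY}=t^ae^Y+(t-1)e^{s_iY}.$$
This proves (a) and the relation $(T_i-t)(T_i+1)=0$.

Next let $s_i$ and $s_j$ generate a finite group $W'$. Every orbit of $W'\ltimes X$ contains a point $Y$ with $0<a(Y)<1$ for all positive coroots $a$ of $W'$. Consider the affine Hecke algebra of $(W',X)$ in its Bernstein presentation \cite{L}, with basis $e^\nu T_w$. Map it to $\E$ by
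$$e^\nu T_w\longmapsto\Bigl(\prod_{a>0,\ wa<0}t^{1-a(Y)}\Bigr)\,e^{wY+\nu}.$$
By the formulas above, this map intertwines left multiplication by $T_i$ and $T_j$ with our operators. Its image is the span of the orbit. So the braid relations hold, and the Hecke algebra of $W^\aff$ acts on $\E$.

At level $\kappa$, measure distances from the point $o=\kappa\rho/h^\vee$, at which every $a_i$ equals $\kappa/h^\vee$. If $a=a_i(Y)<0$, then
\begin{equation}\label{step}
t\,T_i^{-1}e^Y=t^{1-\{a\}}e^{s_iY}+(t-1)\sum_{1\leq j<-a}e^{Y+j\alpha_i}.
\end{equation}
The point $s_iY$ is closer to $o$ than $Y$ is, and is separated from $o$ by fewer walls of $W^\aff$. For the other points, the square distance to $o$ drops by at least a positive amount that depends continuously on the level. So repeated use of \eqref{step} reaches $\A$ in a locally bounded number of steps. Hence the $e^Y$ with $Y\in\A$ generate $\E$ over the Hecke algebra.

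They generate it freely. Indeed, for $Y\in\A$, induction on the length shows that $T_we^Y$ is supported in the convex hull of $\{w'Y\mid w'\leq w\}$ and contains $e^{wY}$ with nonzero coefficient. Moreover $wY$ is the unique point of that hull farthest from $o$. This proves (b).

Modulo $\N$, the left side of \eqref{step} is $e^Y$. By \eqref{chis} we have $t^{1-\{a\}}=t^{1+\lfloor a\rfloor}\chi(s_iY)/\chi(Y)$. Also $\chi(wY)/\chi(Y)$ is $t$ raised to a linear function of $Y$. Since the number of steps is locally bounded, (c) follows.
\end{proof}

The next lemma will let us cross a hyperplane. Call a point $u\in\hat V$ of positive level on a hyperplane $a=m$ \emph{generic} if only $\pm a$ take integer values at $u$, and only $1$ and $s_a$ preserve $u+X$. This excludes countably many subspaces of codimension at least two.

For $v\in W^\aff(u+X)$ let $a_v$ be the positive coroot with $a_v(v)\in\Z$. Let $\beta_v^\vee$ be its gradient, and put $v^\pm=v\pm\epsilon\beta_v$. These regular points form one orbit of $W^\aff\ltimes X$. On their span $\E_u$ define
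$$\mathsf S\,e^{v^-}=e^{v^+},\qquad \mathsf S\,e^{v^+}=t\,e^{v^-}+(1-t)\,e^{v^+}.$$

\begin{lemma}\label{deck}
The operator $\mathsf S$ commutes with $\C[X]$ and preserves $\N_u=\N\cap\E_u$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, it suffices to treat the generators in Lemma~\ref{str}(a), with $Y=v^\pm$. If $a_v\neq a_i$, then $s_i(v^\pm)=(s_iv)^\pm$, and $\mathsf S$ preserves the span of the two generators.

If $a_v=a_i$, the generators are
\begin{align*}
r_0(v)&=e^{v^-}-e^{v^+}&&\text{for }a_i(v)=0,\\
r_1(v)&=e^{(s_iv)^+}-t\,e^{v^-}&&\text{for }a_i(v)=1.
\end{align*}
We have $\mathsf S\,r_0(v)=-t\,r_0(v)$. For $r_1$, choose $\nu\in X$ with $(\nu,\alpha_i^\vee)=1$. Then
\[\mathsf S\,r_1(v)=r_1(v)+t\,(e^\nu+e^{s_i\nu})\,r_0(v-\nu).\qedhere\]
\end{proof}

\begin{lemma}\label{HLf}
Let $z$ be a regular solution of \eqref{Bethe}. On the span of the $e^Y$ with $Y=(\lambda,k)+\epsilon Z$ and $\lambda\in X$, the linear form $e^Y\mapsto H_\lambda(z)$ vanishes on $\N$.
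\end{lemma}

\begin{proof}
For $0\leq i\leq r$, with $s_i$ acting on weights at level $k$, we have
\begin{equation}\label{exch}
c(s_{\alpha_i}z)\,(s_{\alpha_i}z)^\lambda=c(z)\,\sigma(z^{\alpha_i})\,z^{s_i\lambda}.
\end{equation}
For $i>0$ this is immediate. For $i=0$, the quotient $c(s_\vartheta z)/c(z)$ is the product of the $\sigma(z^\alpha)$ with $(\alpha,\vartheta)>0$. By \eqref{Bethe} with $\gamma=\vartheta$, this product equals $z^{k\vartheta}\sigma(z^{-\vartheta})$, which gives \eqref{exch}. The same holds with $z$ replaced by any $wz$.

A generator in Lemma~\ref{str}(a) has $a_i(\lambda,k)$ equal to $0$ or $1$. In the first case it disappears when $\epsilon$ is set to zero. In the second it becomes $e^{\lambda-\alpha_i}-te^\lambda$. Multiply this by any element of $\C[X]^{s_i}$ and apply the linear form. By \eqref{exch}, the terms for $w$ and $s_{\alpha_i}w$ cancel, because $(1-tx)+\sigma(x)(x-t)=0$.
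\end{proof}

\section{The Hall--Littlewood limit}\label{S6}

Let $q\to0$ with $t$ fixed, so that $g\to0$. Regard $U_\nu=U^\mu_\nu$ as a function on $\hat V$ and evaluate it at $Y_0+gZ$. Here $Y_0$ has any real level $k>0$.

Each $U_\nu$ is a finite sum of products of constants $[g]/[\zeta]$, which converge, and quotients $[b+lg]/[b]$ with $b=\beta^\vee+j$ and $l\in\Z$. By \eqref{br} and \eqref{per}, if $b(Y_0)\notin nk\Z$, such a quotient tends to $\eta(b(Y_0))^l$, where
$$\eta(x)=t^{\{x/nk\}-1/2}.$$
Otherwise there is a coroot $a$ with gradient $\beta^\vee$ and $a(Y_0)=-j$, and the limit is
$$t^{-l/2}\,\frac{1-t^{\,l+a(Z)}}{1-t^{\,a(Z)}}.$$
As $a(Z)\to\pm\infty$, this tends to the one-sided limit $\eta(\pm0)^l$.

So $U_\nu$ has a limit $U_\nu(Y_0;Z)$, which is rational in the $t^{a(Z)}$. For a regular point $Y=Y_0+\epsilon Z$ we put $U_\nu(Y)=\lim_{s\to\infty}U_\nu(Y_0;sZ)$. This is the limit of the values at the points $Y_0+sZ$ as $s\downarrow0$. The invariance under $W^\aff$ and Proposition~\ref{ops}(b) pass to the limit.

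\begin{lemma}\label{Liou}
If $F$ is a $W^\aff$-invariant function on $\hat V$, then $\sum_\nu U_\nu(Y_0;Z)F(Y_0+\nu)$ does not depend on $Z$.
\end{lemma}

\begin{proof}
The sum is a rational function on the torus $\hat V_\C\big/\frac{2\pi i}{\log t}(X\times\Z)$. Its only possible poles are the divisors $t^{a(Z)}=1$ with $a(Y_0)\in\Z$, and each of these is the image of the hyperplane $a(Z)=0$. By Lemma~\ref{res} there is no pole along that hyperplane before the limit is taken. By the maximum principle there is none afterwards. So the sum is a Laurent polynomial. It has a finite limit along every generic real ray, and is therefore constant.
\end{proof}

Apply Claim~\ref{gauge} with $e^c=q^{1/2\kappa}$ and $\xi=g\rho$. Then $\Gamma_\xi$ is proportional to $t^{-h|y|^2/2\kappa}$. Without the Gaussian factor, the bracket quotients have piecewise constant limits. Hence, for regular $Y$,
\begin{equation}\label{cnu}
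U_\nu(Y)=C_\mu\,\frac{\chi(Y)}{\chi(Y+\nu)}\,c_\nu(Y).
\end{equation}
Here $C_\mu\neq0$ depends only on $\mu$, $t$ and the level. The function $c_\nu$ is constant on each chamber of a locally finite arrangement of hyperplanes $a=m$.

If all $a_i(Y)$ are large, the quotients without Gaussian factor have the same limits as in the last statement of Lemma~\ref{trig}. There $c_\nu(Y)$ is the coefficient of $e^\nu$ in $f_\mu$.

Using the basis of Lemma~\ref{str}(b), define an operator on $\E/\N$ by
$$\mathsf D\,e^Y=\sum_\nu c_\nu(Y)\,\frac{\chi((Y+\nu)_+)}{\chi(Y+\nu)}\;e^{(Y+\nu)_+}\qquad(Y\in\A).$$
For a linear form $F$ on $\E/\N$, let $\tilde F$ be the $W^\aff$-invariant function on regular points that equals $\chi(Y)F(e^Y)$ on $\A$. By \eqref{cnu},
\begin{equation}\label{tr}
\sum_\nu U_\nu(Y)\,\tilde F(Y+\nu)=C_\mu\,\chi(Y)\,F(\mathsf De^Y)\qquad(Y\in\A).
\end{equation}

\begin{lemma}\label{comm}
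Let $u$ be a generic point of a hyperplane $a=m$, with $a>0$. Then $\mathsf D$ commutes with $\mathsf S$ on $\E_u/\N_u$.
\end{lemma}

\begin{proof}
A linear form $F$ on $\E_u/\N_u$ is the same as the function $\phi(v)=\tilde F(v^+)$ on $u+X$. Note that $\tilde F(v^-)=\phi(s_av)$. By \eqref{tr}, the transpose of $\mathsf D$ is a multiple of the operator
$$(M_\mu\phi)(v)=\sum_\nu U^\mu_\nu(v^+)\,\phi(v+\nu).$$
The transpose of $\mathsf S$ is diagonalisable, with eigenvalues $1$ and $-t$. The first eigenspace consists of the $s_a$-invariant $\phi$. The second is given by
\begin{equation}\label{anti}
\phi(v)+t\,\phi(s_av)=0\ \text{ if }a(v)>0,\qquad \phi(v)=0\ \text{ if }a(v)=0.
\end{equation}
We show that $M_\mu$ preserves both.

Let $\phi$ be $s_a$-invariant. By Lemma~\ref{Liou}, we may replace $v^+$ by $v^-$ in the formula for $M_\mu\phi$. Since $s_a(v^-)=(s_av)^+$, the function $M_\mu\phi$ is $s_a$-invariant.

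By Proposition~\ref{ops}(b), $M_\mu$ and $M_{\mu^*}$ are adjoint for a weight $\delta$ on $u+X$ whose ratios are the limits of \eqref{Delta}. In this limit, raising the value $x$ of $\alpha^\vee$ by one contributes the factor $\eta(x)\eta(x+1)$. The function $\eta$ has period $nk$, and $\eta(-x)=\eta(x)^{-1}$ away from its jumps.

Let $\beta^\vee$ be the gradient of $a$, let $a(v)=l>0$, and consider $\delta(v)/\delta(s_av)$. For $\alpha\neq\pm\beta$, the factors of $\alpha$ and $\pm s_\beta\alpha$ cancel. The factor of $\pm\beta$ is
$$\prod_{j=-l}^{l-1}\eta(j+0)\,\eta(j+1+0)=\eta(+0)^2=t^{-1}.$$
Thus \eqref{anti} is the annihilator, for the weight $\delta$, of the finitely supported $s_a$-invariant functions. These functions are preserved by $M_{\mu^*}$. So \eqref{anti} is preserved by $M_\mu$.
\end{proof}

\begin{proposition}\label{key}
On $\E/\N$ the operator $\mathsf D$ is multiplication by $f_\mu$.
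\end{proposition}

\begin{proof}
For $Y\in\A$, expand $(\mathsf D-f_\mu)e^Y$ in the basis of Lemma~\ref{str}(b). By Lemma~\ref{str}(c) and \eqref{cnu}, the coefficient of $e^{w(Y+\nu)}$ is $\chi(wY)/\chi(Y)$ times a function that is constant on the chambers of a locally finite arrangement. So $(\mathsf D-f_\mu)e^Y$ vanishes throughout a chamber once it vanishes at one regular point of it with free orbit under $W^\aff\ltimes X$. It vanishes when all $a_i(Y)$ are large.

The cone on which all $a_i$ are positive is convex. So any two of its chambers are joined by a segment that crosses finitely many hyperplanes, each at a generic point $u$. At such a point, $\mathsf D-f_\mu$ commutes with $\mathsf S$ by Lemmas~\ref{deck} and~\ref{comm}. Each of $e^{u^+}$ and $e^{u^-}$ generates the span of both under $\mathsf S$. Therefore $\mathsf D-f_\mu$ kills one of them if and only if it kills the other. The vanishing thus spreads to all chambers.
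\end{proof}

\section{Proof of the main theorem}\label{S7}

The first part of Theorem~\ref{main} is Lemma~\ref{trunc}, Proposition~\ref{Frob} and the remark after it. In all three limits, the product formula for $D_\mu(0,\mu)$ has a nonzero limit. So by that remark it remains to identify the limits of the matrices $D_\mu$.

\medskip\noindent
(a) Let $\lambda\in\Lambda_k$ and $\hat\rho=(\rho,h^\vee)$. We have $(\lambda+g\rho,\kappa)=(\lambda,k)+g\hat\rho$, and no real coroot vanishes on $\hat\rho$. So $D_\mu(\lambda,\lambda+\nu)$ tends to $U_\nu((\lambda,k);\hat\rho)$. By Lemma~\ref{trunc}, this is zero unless $\lambda+\nu\in\Lambda_k$.

Let $z\in F_t$, and let $F$ be the linear form of Lemma~\ref{HLf}. The function $\tilde F$ does not depend on the infinitesimal part of its argument. Apply Lemma~\ref{Liou}, then \eqref{tr} at $Y=(\lambda,k)+\epsilon\hat\rho$, and then Proposition~\ref{key}. This gives
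$$\sum_{\lambda'\in\Lambda_k}\Bigl(\lim_{q\to0}D_\mu(\lambda,\lambda')\Bigr)\,\chi(\lambda',k)H_{\lambda'}(z)=C_\mu\,f_\mu(z)\;\chi(\lambda,k)H_\lambda(z).$$
Since $H_0=P(W)\neq0$, we have found a common eigenvector. On it the limit of $J_\lambda$ acts by $H_\lambda(z)/H_0$.

The $f_\mu$ span $\C[X]^W$, so distinct orbits in $F_t$ give distinct characters. There are $|\Lambda_k|$ orbits. Hence $J_\lambda\mapsto H_\lambda/H_0$ identifies the limit algebra with the algebra of functions on $F_t/W$.

\medskip\noindent
(b) Here $t\to1$ and $\chi\to1$. By continuity we may take $g$ irrational. By Lemma~\ref{trig}, the $D_\mu$ become Macdonald operators with the parameters stated in the theorem. We use the following results from \cite[Ch.~5]{M2}. The function $P_\nu(\mathsf q^y)$ is an eigenfunction of the operator attached to $f$, with eigenvalue $f(\mathsf q^{\nu+g\rho})$. The value $P_\nu(\mathsf q^{g\rho})$ is given by a product formula. Finally,
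$$P_\nu(\mathsf q^{\lambda+g\rho})/P_\nu(\mathsf q^{g\rho})=P_\lambda(\mathsf q^{\nu+g\rho})/P_\lambda(\mathsf q^{g\rho}).$$

The points $\nu+g\rho$ with $\nu\in\Lambda_k$ lie in the open alcove of level $\kappa$, so their eigenvalues are distinct. In particular these $P_\nu$ are regular at our parameters. By \eqref{ht}, the product formula is nonzero for them. By Lemma~\ref{trunc}, their restrictions to $\Lambda_k+g\rho$ are $|\Lambda_k|$ common eigenvectors of the limit matrices. On the $\nu$-th one, $J_\lambda$ acts by $P_\lambda(\mathsf q^{\nu+g\rho})/P_\lambda(\mathsf q^{g\rho})$. This proves (b).

\medskip\noindent
(c) Now $\chi$ tends to $t^{(y,\rho^\vee)}$, and $D_\mu$ tends to the Macdonald operator attached to $f_\mu$. By Macdonald's Pieri formula \cite[\S5.3]{M2}, the matrix of this operator on the points $\lambda+g\rho$ is the matrix of multiplication by $f_\mu$ in the basis $P_\lambda/P_\lambda(t^{\rho^\vee})$. Comparison with \eqref{mult} proves (c). \qed

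\medskip\noindent
{\it Examples\/}: (1) If $\mu$ is minuscule, then Proposition~\ref{ops}(a) and \eqref{mult} give the Pieri rule
$$D_\mu\,\psi_\lambda=\sum_{\substack{\nu\in W\mu\\ \lambda+\nu\in\Lambda_k}}\ \prod_{\substack{\alpha\in\Phi\\ (\nu,\alpha^\vee)=1}}\frac{[(\lambda+g\rho,\alpha^\vee)+g]}{[(\lambda+g\rho,\alpha^\vee)]}\;\psi_{\lambda+\nu}.$$
In type $A$ these are the operators of \cite{DG1}.

\smallskip\noindent
(2) For $G=\mathrm{SL}_2$ we have $\Lambda_k=\{0,\dots,k\}$ and $\kappa=k+2g$, and
$$D_1\,\psi_\lambda=\frac{[\lambda+2g]}{[\lambda+g]}\,\psi_{\lambda+1}+\frac{[\lambda]}{[\lambda+g]}\,\psi_{\lambda-1}.$$
As $q\to0$, the operator $t^{1/2k}D_1$ becomes multiplication by $f_1=z+z^{-1}$, and
$$f_1J_0=(1+t)J_1,\qquad f_1J_\lambda=J_{\lambda+1}+J_{\lambda-1}\quad(0<\lambda<k),\qquad f_1J_k=(1+t)J_{k-1}.$$
The factors $1+t$ are the Poincar\'e polynomials of the stabilisers of the two end points of the alcove.

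\end{document}
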